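# Squaring parametrization of quantum states under an arbitrary linear constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** The map $\rho=\tau^2/\operatorname{tr}\tau^2$ expresses density operators rationally through free real parameters and makes positivity manifest. A linear constraint on $\rho$ can be passed on to $\tau$ only if the constraint is preserved by squaring. We remove this restriction. Every linearly constrained set of states of dimension $m$, and in fact every closed convex semialgebraic set of states of dimension $m$, is the exact image of $\mathbb R^m$ under a map $\rho(b)=(1+b^2)^{-2d}\sum_k\tau_k(b)^2$ with Hermitian polynomials $\tau_k$. As a consequence, every compact convex semialgebraic set is a polynomial image of a ball of the same dimension. We show that several squares and nonlinear $\tau_k$ are unavoidable in general. For generic linear constraints we also give a closed formula, with more parameters, in which the $\tau_k$ are cubic.

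## 1. Introduction

Let $\mathbb H$ be the real space of Hermitian operators on $\mathbb C^D$. The states of a $D$-level system form the convex set $\mathbb M=\{\rho\in\mathbb H:\rho\ge0,\ \operatorname{tr}\rho=1\}$. Symmetries, prescribed expectation values and prescribed marginals select sections $\mathbb M'=\mathbb M\cap\mathbb H'$, where $\mathbb H'\subset\mathbb H$ is a linear subspace. Bloch-type coordinates [1, 2] make such a constraint trivial, but positivity then becomes a system of nonlinear inequalities.

Il'in, Shpagina, Uskov and Lychkovskiy [3] developed a parametrization based on
$$\rho=\tau^2/\operatorname{tr}\tau^2, \tag{1}$$
with $\tau$ affine in $b\in\mathbb R^{D^2-1}$. Their map is rational with denominator $1+b^2$, is manifestly positive, and covers $\mathbb M$, boundary included, with exactly $\dim\mathbb M$ parameters. They adapted it to Werner states of two and three qubits and left the general linear constraint untreated. In the related factorizations used in semidefinite programming [4–6], linear constraints survive as nonlinear equations on the factor.

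Our purpose is to obtain all of these properties for every linear constraint. We allow several squares,
$$\rho(b)=\frac{\sum_k\tau_k(b)^2}{\sum_k\operatorname{tr}\tau_k(b)^2}, \tag{2}$$
where the $\tau_k$ are *Hermitian polynomials*, i.e. polynomials in real variables with coefficients in $\mathbb H$. We call (2) a *squaring parametrization* of $\mathbb M'$ if the denominator has no real zeros and the image is exactly $\mathbb M'$. Its *degree* is the largest degree of the $\tau_k$.

The closest earlier results come from real algebraic geometry and do not concern the square form. Fernando [7] and Carbone and Fernando [8] characterized the images of $\mathbb R^m$ and of the closed ball under Nash maps, i.e. analytic algebraic maps. Their theorems apply to $\mathbb M'$ but do not give rational maps. Pole-free rational maps onto convex polyhedra were constructed in [9]. Starting from a question in [10], Fernando and Ueno [11] obtained polynomial maps from balls onto polytopes, onto special bodies such as elliptic, parabolic and hyperbolic segments, and onto suitable unions of these. For other convex sets their theorem on unions takes the existence of such a map as a hypothesis. To our knowledge, no pole-free rational surjection onto a general $\mathbb M'$ was known, with any number of parameters.

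In Section 2 we prove that every closed convex semialgebraic set of states has a squaring parametrization with the minimal number of parameters. In Section 3 we show why (2) cannot be simplified, give a closed formula for generic constraints, and treat an example with Werner states. Section 4 contains a summary. Three lemmas are proved in the Appendices.

## 2. Convex sets of quantum states

### 2.1 Preliminaries

A set is *semialgebraic* if it is a finite Boolean combination of sets given by polynomial inequalities. We use the standard properties of such sets and of their dimension [12]. In this section $\mathbb M'\subset\mathbb M$ is any closed convex semialgebraic set of dimension $m\ge1$. Besides linear sections, this includes the separable states and the sets of reduced density operators of a finite many-body system. Interior and boundary refer to the affine hull of $\mathbb M'$.

Fix an interior state $\rho_*$. Every $\rho\in\mathbb M'$ is bounded above by a multiple of $\rho_*$, so we may restrict all operators to the support of $\rho_*$ and assume $\rho_*>0$. Introduce Bloch coordinates on the affine hull,
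$$L(a)=\rho_*+\sum_{i=1}^m a_i\lambda_i,\qquad K=\{a\in\mathbb R^m:L(a)\in\mathbb M'\}.$$
Choose $r,\kappa>0$ such that
$$|a|\le 2r\ \Rightarrow\ a\in K,\qquad |a|\le r\ \Rightarrow\ L(a)\ge\kappa. \tag{3}$$

Let $m\ge2$ and $Q=[-1,1]^{m-1}$. The first lemma spreads the possibly singular boundary $\partial K$ over one smooth algebraic hypersurface in $\mathbb R^m$.

**Lemma 1** (Appendix A). *There are finitely many analytic semialgebraic maps $\phi_j:Q\to\partial K$ such that the images of the interior of $Q$ cover $\partial K$ and the following holds. For every finite nonempty $Z\subset\mathbb R^m$ there are real polynomials $g,h$, $\mathbb R^m$-valued polynomials $\phi,\zeta$ and a Hermitian polynomial $\psi$, all in $(u,w)\in\mathbb R^{m-1}\times\mathbb R$, such that:*

*(a) the zeros of $g$ in $Q\times\mathbb R$ form disjoint analytic graphs $w=w_i(u)$, labelled by the pairs $i=(j,z)$ with $z\in Z$;*

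*(b) on the graph $(j,z)$ one has $\phi=\phi_j(u)$ and $\zeta=z$;*

*(c) the polynomials $h\,\partial_wg-1$ and $\psi^2-L(\phi)$ are divisible by $g$.*

The second lemma says that segments issuing from the boundary cover the interior in a way that survives small perturbations. Put
$$\Phi_{j,z}(u,s)=(1-s)\,\phi_j(u)+s\,z,\qquad (u,s)\in Q\times[0,1].$$

**Lemma 2** (Appendix B). *There are a finite set $Z$ in the ball $|z|\le r$, an integer $N\ge1$ and $\varepsilon_0>0$ with the following property. If continuous maps $\Psi_{j,z}:Q\times[0,1]\to\mathbb R^m$ satisfy $|\Psi_{j,z}-\Phi_{j,z}|\le\varepsilon_0s^N$ for all $j$ and all $z\in Z$, then their images cover the interior of $K$.*

**Lemma 3** (Appendix C). *A Hermitian polynomial that is positive definite on the unit sphere coincides there with a sum of squares of Hermitian polynomials.*

### 2.2 Squaring parametrization

**Theorem 1.** *Let $\mathbb M'$ be a closed convex semialgebraic set of states of dimension $m\ge1$. There are an integer $d$ and finitely many Hermitian polynomials $\tau_k$ such that*
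$$\rho(b)=\frac{\sum_k\tau_k(b)^2}{(1+b^2)^{2d}},\qquad b\in\mathbb R^m,\quad b^2=\sum_i b_i^2, \tag{4}$$
*maps $\mathbb R^m$ onto $\mathbb M'$. Moreover, $\rho(b)$ is a polynomial in the vector $2b/(1+b^2)$, and the preimage of $\partial\mathbb M'$ is exactly the real zero set of one polynomial.*

The number of parameters is minimal, since a rational map cannot increase dimension.

*Proof.* If $m=1$, then $\mathbb M'$ is a segment with endpoints $\rho_\pm$, and we take $\tau_1=(1-b^2)\sqrt{\rho_-}$, $\tau_2=2b\sqrt{\rho_+}$ and $d=1$.

Let $m\ge2$. Take the $\phi_j$ from Lemma 1, then $Z,N,\varepsilon_0$ from Lemma 2, and then the polynomials of Lemma 1 for this $Z$. We build a continuous map that folds a box onto $K$, and replace it by a polynomial map that agrees with it to high order along the folds. Polynomial approximation that preserves derivatives at finitely many points is used for paths in [11]. Here Lemma 1 lets us preserve them along a hypersurface.

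*Step 1: the continuous model.* Choose a box $\mathcal B=Q\times[-w_{\max},w_{\max}]$ that contains disjoint strips $|w-w_i(u)|\le\delta$ around all the graphs. By (c) we may assume $\partial_wg\ne0$ on the strips. Multiply $g$ by a large constant, and divide $h$ by it, so that $|g|>2$ on $\mathcal B$ outside the open strips.

On the strip $i=(j,z)$ put $\psi_i(u)=\psi(u,w_i(u))$ and define
$$(F,\Theta)=\begin{cases}\big((1-g^2)\phi_j(u)+g^2z,\ \ (1-g^2)\psi_i(u)\big), & |g|\le1,\\[2pt] \big(\max(0,2-|g|)\,z,\ \ 0\big), & |g|\ge1.\end{cases}$$
Outside the strips put $F=0$ and $\Theta=0$. Both maps are continuous on $\mathcal B$.

Let $\mu=\min(1,g^2)$. Convexity and (3) give
$$\{a:|a-F|\le r\mu\}\subset K. \tag{5}$$
By (b) and (c), $\psi_i^2=L(\phi_j)$. Hence $L(F)-\Theta^2=g^2(1-g^2)\psi_i^2+g^2L(z)$ where $|g|\le1$. Elsewhere $\Theta=0$ and $|F|\le r$. In both cases
$$L(F)-\Theta^2\ge\kappa\mu. \tag{6}$$

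*Step 2: Newton iteration.* Consider the polynomial map $\mathcal N(u,w)=(u,w-hg)$. By Taylor's formula and (c), $g\circ\mathcal N$ is divisible by $g^2$. So for the $l$-fold iterate, $g\circ\mathcal N^l$ is divisible by $g^M$ with $M=2^l$. Fix $l$ with $M\ge2N$, and write $\hat p=p\circ\mathcal N^l$ for any polynomial $p$.

Near the graph $i$ the functions $(u,g)$ are analytic coordinates. The map $\mathcal N^l$ preserves $u$ and fixes the graph pointwise. Therefore, near the graph, $\hat p-p(u,w_i(u))$ equals $g^M$ times an analytic function. Define the polynomials
$$F_0=(1-g^2)\hat\phi+g^2\hat\zeta,\qquad \Theta_0=(1-g^2)\hat\psi.$$
By (b), the quotients $(F-F_0)/g^M$ and $(\Theta-\Theta_0)/g^M$ extend continuously to all of $\mathcal B$.

By the Weierstrass theorem these quotients can be approximated uniformly by a polynomial $F_1$ and a Hermitian polynomial $\Theta_1$. Thus for any $\varepsilon>0$ we obtain polynomials
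$$f=F_0+g^MF_1,\qquad T=\Theta_0+g^M\Theta_1$$
such that, on $\mathcal B$,
$$|f-F|\le\varepsilon\min(1,g^M),\qquad \|T-\Theta\|\le\varepsilon\min(1,g^M). \tag{7}$$

*Step 3: the image.* Take $\varepsilon<\min(r,\varepsilon_0)$. By (5) and (7), $f$ takes values in the interior of $K$ where $g\neq0$. Where $g=0$ it takes values in $\partial K$.

Let $\Psi_i(u,s)$ be the value of $f$ at the point of the strip $i$ over $u$ where $g=\sqrt s$. By (7), $|\Psi_i-\Phi_i|\le\varepsilon s^{M/2}\le\varepsilon_0s^N$. Lemma 2 shows that $f(\mathcal B)$ contains the interior of $K$. Since $f(\mathcal B)$ is compact, $f(\mathcal B)=K$.

*Step 4: a positive remainder.* Modulo $g^2$ we have $L(f)-T^2\equiv\big(L(\phi)-\psi^2\big)\circ\mathcal N^l$. By (c) the right-hand side is divisible by $g\circ\mathcal N^l$, hence by $g^2$. Therefore
$$L(f)=T^2+g^2R \tag{8}$$
for a Hermitian polynomial $R$. For $\varepsilon$ small enough, (6) and (7) give $g^2R\ge\kappa\mu/2$. So $R$ is bounded below by a positive constant on the dense subset $\{g\ne0\}$ of $\mathcal B$, and by continuity on all of $\mathcal B$.

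*Step 5: from the box to $\mathbb R^m$.* A Chebyshev polynomial of high degree maps both $[-1,1]$ and $[-m^{-1/2},m^{-1/2}]$ onto $[-1,1]$. Applying it to each coordinate and rescaling gives a polynomial map $\chi$ of the closed unit ball onto $\mathcal B$.

On the sphere $x^2+x_0^2=1$, where $x\in\mathbb R^m$, the polynomial $R(\chi(x))$ is positive definite. By (8) and Lemma 3, on this sphere
$$L\big(f(\chi(x))\big)=\sum_k\tilde\tau_k(x,x_0)^2$$
with Hermitian polynomials $\tilde\tau_k$. Let $d$ be their largest degree. Substitute
$$x=\frac{2b}{1+b^2},\qquad x_0=\frac{1-b^2}{1+b^2},$$
and put $\tau_k=(1+b^2)^d\,\tilde\tau_k$, which is a polynomial in $b$. As $b$ runs over $\mathbb R^m$, the vector $x$ runs over the whole closed ball, so (4) is onto $\mathbb M'$. By Step 3,
$$\rho(b)\in\partial\mathbb M'\iff g\big(\chi(2b/(1+b^2))\big)=0, \tag{9}$$
which is a polynomial equation after clearing denominators. ∎

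The boundary equation of [3], $\det(\partial a_i/\partial b_j)=0$, holds for (4), because a point with nonzero Jacobian is mapped to the interior. That equation can also have solutions that are mapped to the interior, whereas (9) has none.

Any compact convex set can be embedded affinely in a simplex of diagonal states. Theorem 1 therefore has a purely geometric consequence.

**Corollary.** *Every compact convex semialgebraic set of dimension $m\geq1$ is the image of the closed unit ball of $\mathbb R^m$ under a polynomial map, and the image of $\mathbb R^m$ under a rational map without real poles.*

For convex sets this replaces the Nash maps of [8] by polynomial maps. It also shows that the hypothesis on convex sets in [11] is always satisfied.

## 3. Linearly constrained sets of quantum states

### 3.1 General remarks

From now on $\mathbb M'=\mathbb M\cap\mathbb H'$. The prescription of [3] is to use (1) with $\tau\in\mathbb H'$. It requires $\mathbb H'$ to be closed under squaring, i.e. to be a Jordan algebra (see [13] for the role of such subspaces in semidefinite programming). Symmetry constraints have this property, but general constraints do not. The next statement shows that the extra freedom used in Theorem 1 is needed.

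**Proposition.**

*(i) For some linear constraint there is no squaring parametrization with a single square, whatever its degree and number of parameters.*

*(ii) For some linear constraint there is no squaring parametrization of degree one, whatever its number of squares and parameters.*

*(iii) For each $D\ge3$ there is a linear constraint with $m=2$ for which every two-parameter squaring parametrization has degree at least $(D+2)/6$.*

*Proof.* (i) For two qubits let $\mathbb H'$ be spanned by $1$ and $E=2\sigma_1^z+\sigma_2^z=\operatorname{diag}(3,1,-1,-3)$. Suppose one square suffices, and restrict $b$ to a line on which $\rho$ is not constant. Then $\tau^2=p+qE$ with linearly independent polynomials $p,q$ in one variable. Since $\tau$ commutes with $\tau^2$, it commutes with $E$, so $\tau=\operatorname{diag}(t_1,\dots,t_4)$. Divide the $t_i$ by their greatest common divisor.

We now have four squares in one pencil of polynomials, which is classically impossible (see [14, §2]). Indeed, any two of the $t_i^2$ form a basis of the pencil. Hence the $t_i$ are pairwise coprime, and the nonzero Wronskian $p'q-pq'$ is proportional to $t_it_j(t_i't_j-t_it_j')$ for all $i\ne j$. It is therefore divisible by $t_1t_2t_3t_4$. But choosing the two $t_i$ of lowest degree shows that its degree is less than $\sum_i\deg t_i$, a contradiction.

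(ii) This is proved in Section 3.3.

(iii) The diagonal states with entries $\frac1D\big(1+a_1\cos\frac{2\pi l}{D}+a_2\sin\frac{2\pi l}{D}\big)$, $l=1,\dots,D$, form a regular $D$-gon. A parametrization of degree $d$ has $a=(P_1,P_2)/P_0$ with $\deg P_i\le2d$. Its Jacobian is $\det(P,\partial_1P,\partial_2P)/P_0^3$, where $P=(P_0,P_1,P_2)$. The numerator is a nonzero polynomial of degree at most $6d-2$ that vanishes on the preimage of the boundary.

For each edge, some irreducible factor of the numerator has real zeros that are mapped to infinitely many points of that edge. By Bézout's theorem this factor divides the linear combination of the $P_i$ that defines the edge. All its real zeros are then mapped to the line of that edge, so different edges need different factors. Hence $D\le6d-2$. ∎

### 3.2 A closed formula for generic constraints

With more parameters, one Newton step gives an explicit formula of fixed degree. Assume that $\mathbb H'\neq\mathbb H$ contains an operator $\Omega\ge1$. Such an operator always exists after the restriction to the support made in Section 2.1. Let $C_1,\dots,C_c$ be a basis of the orthogonal complement of $\mathbb H'$ with $\operatorname{tr}(C_\mu C_\nu)=\delta_{\mu\nu}$. In particular $\|C_\mu\|\le1$.

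The parameters are arbitrary Hermitian operators $\tau,W_1,\dots,W_c$. Define
$$q_\mu=\operatorname{tr}(C_\mu\tau^2),\qquad e_{\nu\mu}=\delta_{\nu\mu}-\operatorname{tr}\big(\{C_\nu,\tau\}W_\mu\big),\qquad V=\sum_\mu q_\mu W_\mu,$$
$$\theta=\tau-V,\qquad P=c\operatorname{tr}V^2+\tfrac12\sum_{\mu,\nu}\big(e_{\nu\mu}^2+q_\mu^2\big),$$
and
$$Y=\theta^2-\sum_\nu\operatorname{tr}(C_\nu\theta^2)\,C_\nu+P\,\Omega. \tag{10}$$

As in semidefinite programming [15], call $\rho\in\mathbb M'$ *nondegenerate* if no nonzero Hermitian $C\perp\mathbb H'$ satisfies $C\rho=0$. All invertible states are nondegenerate.

**Theorem 2.** *The operator $Y$ is a sum of squares of Hermitian polynomials of degree at most three, and it never vanishes. The map $Y/\operatorname{tr}Y$ takes values in $\mathbb M'$ and attains every nondegenerate state. For almost every subspace $\mathbb H'$ of a given dimension it is onto $\mathbb M'$.*

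*Proof.* The first two terms of (10) form the orthogonal projection of $\theta^2$ onto $\mathbb H'$, so $Y\in\mathbb H'$. Expanding $\theta^2$ gives
$$\operatorname{tr}(C_\nu\theta^2)=\sum_\mu e_{\nu\mu}q_\mu+\operatorname{tr}(C_\nu V^2).$$
Consequently
$$\begin{aligned}Y={}&\theta^2+P\,(\Omega-1)+\tfrac12\sum_{\mu,\nu}\Big[(e_{\nu\mu}-q_\mu C_\nu)^2+q_\mu^2\,(1-C_\nu^2)\Big]\\&+\tfrac12\sum_{\nu}\sum_{\pm}\operatorname{tr}\big((1\pm C_\nu)V^2\big)\,(1\mp C_\nu).\end{aligned}$$
The traces in the last line are nonnegative quadratic forms in $V$. So each term is either a Hermitian square or a scalar sum of squares times a constant positive semidefinite operator. All polynomials that are squared have degree at most three.

If $Y=0$, every term vanishes. Then $\theta=V=0$, so $\tau=0$ and $(e_{11}-q_1C_1)^2=1$, a contradiction.

Let $\rho$ be nondegenerate and take $\tau=\sqrt\rho$, so that all $q_\mu=0$. In an eigenbasis of $\tau\geq0$ one sees that $\{C,\tau\}=0$ is equivalent to $C\rho=0$. Hence the operators $\{C_\nu,\tau\}$ are linearly independent, and the $W_\mu$ can be chosen so that all $e_{\nu\mu}=0$. Then $P=0$ and $Y=\rho$.

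It remains to count dimensions. The pairs $(\rho,C)$ with $\operatorname{rank}\rho=k<D$ and $C\rho=0$, each member taken up to scale, form a set of dimension
$$\big(D^2-(D-k)^2-1\big)+\big((D-k)^2-1\big)=D^2-2.$$
For a fixed pair, the subspaces that contain $\rho$ and are orthogonal to $C$ have codimension $D^2-1$ in the Grassmannian. So the subspaces that contain a degenerate state have measure zero. ∎

The formula respects a tensor product structure. If the constraint sets a list of Pauli correlators to zero, the $C_\mu$ are normalized Pauli strings and $\Omega=1$. Then (10) is evaluated with the Pauli multiplication table alone.

### 3.3 Werner states of an open chain of three qubits

Write $\boldsymbol\sigma_i\boldsymbol\sigma_j=\sum_\alpha\sigma_i^\alpha\sigma_j^\alpha$. Consider the rotation- and time-reversal-invariant states with no correlation between the end qubits,
$$\rho=\tfrac18\big(1+a_{12}\,\boldsymbol\sigma_1\boldsymbol\sigma_2+a_{23}\,\boldsymbol\sigma_2\boldsymbol\sigma_3\big). \tag{11}$$
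Up to permutations of the qubits, the multiplication rules are [3]
$$(\boldsymbol\sigma_1\boldsymbol\sigma_2)^2=3-2\,\boldsymbol\sigma_1\boldsymbol\sigma_2,\qquad\{\boldsymbol\sigma_1\boldsymbol\sigma_2,\boldsymbol\sigma_2\boldsymbol\sigma_3\}=2\,\boldsymbol\sigma_1\boldsymbol\sigma_3.$$
Hence the form (11) is not preserved by squaring.

Put $A=a_{12}+a_{23}$ and $B=a_{12}-a_{23}$. The eigenvalues of $8\rho$ are $1+A$ for total spin $3/2$ and $1-A\pm\sqrt{A^2+3B^2}$ for total spin $1/2$. So $\mathbb M'$ is the parabolic segment
$$-1\le A\le\tfrac12(1-3B^2).$$

*Degree one is impossible.* We use a determinant argument familiar from the theory of numerical ranges [16]. Suppose the $\tau_k$ are affine. Make them linear by adding a homogenizing variable, and factor out their common kernel. By continuity, every nonzero parameter vector still gives a state in $\mathbb M'$. The function
$$\ell_\beta=1+3\beta^2-6\beta B-2A=3(B-\beta)^2+(1-3B^2-2A)$$
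is nonnegative on $\mathbb M'$, and has a zero there exactly when $|\beta|\le1$. Thus $\ell_\beta\sum_k\operatorname{tr}\tau_k^2$ is a nonnegative quadratic form in the parameters, and it is singular exactly when $|\beta|\le1$. This is impossible, because its determinant is a polynomial in $\beta$. Part (ii) of the Proposition follows.

*Degree two suffices.* Take
$$\tau=1-xy+x\,\boldsymbol\sigma_1\boldsymbol\sigma_2+y\,\boldsymbol\sigma_2\boldsymbol\sigma_3-xy\,\boldsymbol\sigma_1\boldsymbol\sigma_3,\qquad(x,y)\in\mathbb R^2. \tag{12}$$
The coefficient of $\boldsymbol\sigma_1\boldsymbol\sigma_3$ in $\tau^2$ vanishes identically, and (1) gives
$$a_{12}=\frac{2x\,(1-x-xy-y^2)}{(1-xy)^2+3(x^2+y^2+x^2y^2)},$$
with $a_{23}$ obtained by exchanging $x$ and $y$.

To see that this map is onto, note that $\sqrt\rho$ is a polynomial in $\rho$. So $\sqrt\rho=\beta_0+\sum_{i<j}\beta_{ij}\boldsymbol\sigma_i\boldsymbol\sigma_j$, and the form (11) forces $\beta_{13}(\beta_0-\beta_{13})=-\beta_{12}\beta_{23}$. Also
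$$\beta_0-\beta_{13}=\tfrac18\operatorname{tr}\big[\sqrt\rho\,(1-\tfrac13\boldsymbol\sigma_1\boldsymbol\sigma_3)\big]>0,$$
because $1-\frac13\boldsymbol\sigma_1\boldsymbol\sigma_3$ is positive definite. Hence $\sqrt\rho/(\beta_0-\beta_{13})$ has the form (12).

## 4. Summary and outlook

Every linearly constrained set of states, and every closed convex semialgebraic set of states, has a squaring parametrization. As in the unconstrained case, it is manifestly positive, reaches the whole boundary, uses the minimal number of parameters, and has a power of $1+b^2$ as its denominator. Several squares and higher degrees are necessary in general.

Theorem 1 is an existence result. Its proof uses resolution of singularities and gives no practical bound on the degree or on the number of squares. Formula (10) is explicit and cubic, but it uses more parameters and may miss degenerate boundary states of special constraints. We leave open whether a fixed number of squares always suffices, and what the optimal degree is for constraints of physical interest such as fixed marginals.

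## Appendix A. Proof of Lemma 1

*A smooth model of the boundary.* The set $S=\{(a,\sqrt{L(a)}):a\in\partial K\}\subset\mathbb R^m\times\mathbb H$ is compact, semialgebraic and homeomorphic to an $(m-1)$-sphere. By the finiteness theorem [12, Thm. 2.7.2], it is a finite union of sets $\{x:p_1(x)\ge0,\dots,p_k(x)\ge0\}$ with polynomials $p_l$. Each of these is a finite-to-one projection of the compact real algebraic set $\{(x,y):y_l^2=p_l(x),\ l=1,\dots,k\}$.

Take the $(m-1)$-dimensional irreducible components of these algebraic sets. By Hironaka's theorem [17], each receives a proper birational morphism from a smooth variety defined over $\mathbb R$. Let $X$ be the disjoint union of these smooth varieties.

The set $X(\mathbb R)$ is compact. Its image in $S$ is closed and omits at most a set of dimension less than $m-1$, so it is all of $S$. We obtain regular maps $\phi,\psi$ on $X$ with
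$$\phi(X(\mathbb R))=\partial K,\qquad\psi^2=L(\phi).$$
The second identity holds on all of $X$, because the real points are Zariski dense in the chosen components.

*Charts.* Let $x\in X(\mathbb R)$. Embed an irreducible affine neighbourhood $U$ of $x$, defined over $\mathbb R$, as a closed subvariety of a complex affine space with $x$ at the origin. Let $u$ be a generic real linear map from this space to $\mathbb C^{m-1}$. By Noether normalization, $u|_U$ is finite. The kernel of $u$ meets $U$ transversally: at $x$ because $U$ is smooth, and elsewhere by Bertini's theorem.

Finite maps are proper, so over a small polydisc around $0$ the variety $U$ splits into finitely many disjoint holomorphic sheets. After shrinking the polydisc, a generic real linear form $v$ separates the sheets over each of its points. Rescale $u$ so that the polydisc contains $Q$. Complex conjugation permutes the sheets. Hence over $Q$ each sheet either consists of real points or has nowhere real values of $v$.

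The real sheet through $x$, taken over the interior of $Q$, is a neighbourhood of $x$ in $X(\mathbb R)$. By compactness, finitely many such charts cover $X(\mathbb R)$. Let the $\phi_j$ be the restrictions of $\phi$ to all the real sheets of these charts, viewed as functions of $u\in Q$. They are analytic and semialgebraic, and they have the required covering property.

*One equation for all charts.* Given $Z$, take one copy of each chart for each $z\in Z$, and set $\zeta=z$ on that copy. On each copy add a real constant to $v$, so that the values $v_1(u),\dots,v_n(u)$ on all sheets of all copies, real or not, are distinct for every $u\in Q$.

Let $p$ be a regular function on the disjoint union of the copies, defined over $\mathbb R$, and let $p_i(u)$ be its values on the sheets. Put
$$G(u,v)=\prod_{i}\big(v-v_i(u)\big),\qquad H_p(u,v)=\sum_ip_i(u)\prod_{l\ne i}\big(v-v_l(u)\big).$$
The coefficients are symmetric in the sheets, so they are rational in $u$. They are also integral over $\mathbb R[u]$, because the projections are finite. Hence $G$ and $H_p$ are real polynomials.

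The discriminant $\Delta(u)$ of $G$ has no zeros on $Q$. It lies in the ideal generated by $G$ and $\partial_vG$, so $\partial_vG$ is invertible in the ring
$$\mathcal R=\mathbb R[u,1/\Delta][v]/(G).$$
The element $H_p/\partial_vG$ of $\mathcal R$ takes the value $p_i(u)$ at $(u,v_i(u))$. An element of $\mathcal R$ that vanishes at all these points, for all $u\in Q$, is zero, since it has a representative of degree less than $n$ in $v$. So the real coordinates of $\phi,\zeta,\psi$ are represented in $\mathcal R$, and $\psi^2=L(\phi)$ holds there.

*Removing the denominator.* We use a variant of the Rabinowitsch trick that needs no extra variable. Put $w=v+1/\Delta(u)$ and
$$g(u,w)=\Delta^n\,G(u,\,w-1/\Delta).$$
Since $G$ is monic of degree $n$ in $v$, the function $g$ is a polynomial and $g\equiv(-1)^n$ modulo $\Delta$. Thus $\Delta$ is already invertible modulo $g$, and
$$\mathbb R[u,w]/(g)=\mathbb R[u,1/\Delta][w]/(g)\cong\mathcal R.$$
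Therefore $\phi,\zeta,\psi$ have polynomial representatives in $(u,w)$, and so does the inverse $h$ of $\partial_wg=\Delta^n\partial_vG$. This gives (c). The real zeros of $g$ over $Q$ are the graphs $w_i=v_i+1/\Delta$ of the real sheets, which gives (a) and (b). ∎

## Appendix B. Proof of Lemma 2

*Choice of $Z$.* Let $\Sigma\subset\partial K$ be the set of values $\phi_j(u)$ at points where the differential of $\phi_j$ has rank less than $m-1$. This set is semialgebraic and has dimension at most $m-2$.

For $y$ in the interior of $K$, call $z$ *bad* for $y$ if $z=y$ or if $z$ lies on a line through $y$ and a point of $\Sigma$. The bad points form a set of dimension at most $m-1$. The tuples $(y,z_0,\dots,z_m)$ in which every $z_l$ is bad for $y$ therefore form a semialgebraic set of dimension at most
$$m+(m+1)(m-1)<m(m+1).$$
So we can choose $Z=\{z_0,\dots,z_m\}$ in the ball $|z|\le r$ such that for each interior $y$ some $z\in Z$ is not bad.

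For such a $z$, the ray from $z$ through $y$ meets $\partial K$ at a point $\phi_j(u)\notin\Sigma$ with $u$ interior to $Q$. Thus $y=\Phi_{j,z}(u,s)$ with $0<s<1$. A linear functional supporting $K$ at $\phi_j(u)$, composed with $\phi_j$, has a maximum at $u$. It therefore annihilates the $m-1$ independent partial derivatives of $\phi_j$, but it does not annihilate $z-\phi_j(u)$. Hence the Jacobian $J_{j,z}$ of $\Phi_{j,z}$ is nonzero at $(u,s)$.

*A quantitative bound.* Write $i=(j,z)$ and $\xi=(u,s)$. Let $\omega(\xi)\le1$ be the distance from $\xi$ to the boundary of $Q\times[0,1]$. For $y\in K$ define
$$\eta(y)=\max\{\omega(\xi)\,|J_i(\xi)|:\ \Phi_i(\xi)=y\},$$
where the maximum is over $i$ and $\xi$. This function is nonnegative and semialgebraic, and we have just shown that it is positive in the interior of $K$. It is upper semicontinuous by compactness. Where it is positive, it is lower semicontinuous by the inverse function theorem. So it is continuous on $K$.

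The Łojasiewicz inequality [12, Cor. 2.6.7] now bounds $\eta(y)$ below by a positive constant times a power of $\operatorname{dist}(y,\partial K)$. By (3), $\operatorname{dist}(\Phi_i(u,s),\partial K)\ge rs$. Hence there are $c>0$ and an integer $k\ge1$ such that, for all $i,u,s$,
$$\eta\big(\Phi_i(u,s)\big)\ge c\,s^k. \tag{13}$$

*Stability.* Choose $C\ge1$ such that, for all $i$, we have $|J_i|\le C$, $\|(D\Phi_i)^{-1}\|\le C/|J_i|$ where $J_i\neq0$, and the first-order Taylor remainder of $\Phi_i$ at any point $\xi_0$ is at most $C|\xi-\xi_0|^2$. Set $N=2k$ and $\varepsilon_0=c^2/(4^{k+1}C^3)$.

Let $y$ be an interior point of $K$, and let $i$ and $\xi_0=(u_0,s_0)$ attain the maximum $\eta=\eta(y)$. Then $|J_i(\xi_0)|\ge\eta$ and $s_0\geq\omega(\xi_0)\ge\eta/C$. The closed ball of radius $\delta=\eta/(2C^2)$ around $\xi_0$ thus lies in $Q\times[0,1]$, and $s\le2s_0$ on it. On this ball consider
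$$\Gamma(\xi)=\xi-D\Phi_i(\xi_0)^{-1}\big(\Psi_i(\xi)-y\big).$$
By (13), $\varepsilon_0(2s_0)^N\le\eta^2/(4C^3)$. Therefore
$$|\Gamma(\xi)-\xi_0|\le\frac C\eta\Big(C\delta^2+\varepsilon_0(2s_0)^N\Big)\le\frac\delta2+\frac\delta2=\delta.$$
By Brouwer's theorem $\Gamma$ has a fixed point $\xi$, and there $\Psi_i(\xi)=y$. ∎

## Appendix C. Proof of Lemma 3

The lemma is a variant, with Hermitian factors, of the matrix Positivstellensatz of Scherer and Hol [18]. We derive it from the following case of Schmüdgen's theorem [19]: a real polynomial that is strictly positive on the sphere coincides there with a sum of squares of real polynomials.

Choose projectors $\Pi_1,\dots,\Pi_n$ that span $\mathbb H$, and put $\Pi_{n+\alpha}=1-\Pi_\alpha$, so that $\sum_{\alpha=1}^{2n}\Pi_\alpha=n$. Fix real linear functionals $\ell_\alpha$ with $E=\sum_\alpha\ell_\alpha(E)\Pi_\alpha$ for all $E\in\mathbb H$.

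Let $R$ be the given polynomial, and choose $\delta>0$ with $R\ge\delta$ on the sphere. Approximate $\sqrt{R-\delta}$ uniformly on the sphere by a Hermitian polynomial $T_0$, and put $E=R-\delta-T_0^2$. Then
$$R=T_0^2+\sum_{\alpha=1}^{2n}\big(\delta/n+\ell_\alpha(E)\big)\,\Pi_\alpha.$$
If the approximation is close enough, every scalar coefficient is strictly positive on the sphere, so it equals a sum of squares there. Since $p^2\Pi_\alpha=(p\,\Pi_\alpha)^2$ for a real polynomial $p$, the lemma follows. ∎
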